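\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\heading}[1]{\paragraph{#1}}
\DeclareMathOperator{\sgn}{sgn}

\title{On Range Searching with Semialgebraic Sets:\\
A Short Proof by Greedy Refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agarwal, Matou\v{s}ek, and Sharir showed that any $n$ points in $\R^d$ can be
stored in linear space, after $O(n^{1+\eps})$ expected preprocessing time, so
that a range query with a semialgebraic set of constant complexity takes
$O(n^{1-1/d}\log^{O(1)}n)$ time. We give a short proof of this theorem.

The point set is first split by the signs of random determinants. It is then
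refined by any test polynomial that crosses too many of the current classes, and
Warren's classical bound forces this process to stop early. No exceptional
points arise, so there is no recursion on the dimension. No cell of a polynomial
arrangement is computed, and the partition is built and queried by linear
algebra. An optional sampling step lowers the expected preprocessing time to
$O(n\log n)$.
\end{abstract}

\section{Introduction}

\heading{Range searching.}
Fix positive integers $d$, $\Delta$, and $s$. We write $\Gamma_{d,\Delta,s}$ for
the family of subsets of $\R^d$ that are Boolean combinations of at most $s$
sets $\{x\mid g(x)\ge0\}$, with $g$ a real polynomial of degree at most
$\Delta$. The input to \emph{$\Gamma_{d,\Delta,s}$-range searching} is an
$n$-point set $P\subset\R^d$ with weights in a commutative semigroup. The task
is to store $P$ so that the total weight of $P\cap\gamma$ can be found quickly
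for any $\gamma\in\Gamma_{d,\Delta,s}$. We work on a real RAM and charge unit
time for a semigroup operation. Implicit constants may depend on $d,\Delta,s$,
and on $\eps$ where it appears.

\heading{Previous work.}
For simplices, linear storage suffices for query time $O(n^{1-1/d})$
\cite{Mat93,Chan}, and this is nearly optimal in the semigroup model \cite{Cha}.
Agarwal and Matou\v{s}ek \cite{AM} came within a factor $n^\eps$ of this bound
for semialgebraic ranges when $d\le4$. Agarwal, Matou\v{s}ek, and Sharir
\cite{AMS} came within a polylogarithmic factor in every dimension, using the
polynomial partitions of Guth and Katz \cite{GK}.

The main difficulty in \cite{AMS} is the \emph{exceptional set}, formed by the
points on which the partitioning polynomial vanishes. It is handled there by
cylindrical algebraic decomposition and a recursion on the dimension, in which
the ranges cease to have constant complexity. Matou\v{s}ek and Pat\'akov\'a
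\cite{MP} gave a simpler proof, the simplest we know of. They partition the
exceptional set by further polynomials, found with the help of projections of
complex varieties and Gr\"obner bases. (See \cite{TY} for a quantitatively
stronger multilevel partition.) Both proofs also use the Barone--Basu bound on
the number of cells within a variety \cite{BB}, and an algorithm that computes
the connected components of semialgebraic sets \cite{BPR}.

\heading{Our results.}
We need none of the tools just listed, because our partitions have no geometric
cells. A polynomial $g$ \emph{crosses} a finite set $Q$ if
$\sgn g\in\{-1,0,+1\}$ is not constant on $Q$. The members of a partition are
called \emph{classes}, and they are always nonempty.

\begin{theorem}\label{t:partition}
For all $d,\Delta$ there is a constant $c\ge1$ with the following property.
Given any $n$-point set $P\subset\R^d$ and an integer $r$ with $2\le r\le n$,
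one can compute in expected time $O(nr^c)$
\begin{enumerate}
\item[\rm(i)] a partition of $P$ into $O(r)$ classes of at most $n/r$ points
each, and
\item[\rm(ii)] a table of size $O(r^c)$ that, for any polynomial $g$ of degree
at most $\Delta$, yields in deterministic time $O(r^c)$ a list of
$O(r^{1-1/d})$ classes, among them all classes crossed by $g$.
\end{enumerate}
\end{theorem}

The usual partition tree turns this into the main result of \cite{AMS}.

\begin{theorem}[{\cite[Theorem~1.4]{AMS}}]\label{t:main}
Fix $d,\Delta,s$, and $\eps>0$. Every $n$-point set in $\R^d$ has a
$\Gamma_{d,\Delta,s}$-range searching structure of size $O(n)$ that is built in
expected time $O(n^{1+\eps})$ and answers each query exactly, in worst-case time
$O(n^{1-1/d}\log^B n)$. Here $B=B(d,\Delta,s,\eps)$ is a constant.
\end{theorem}

A separate short argument improves the preprocessing time.

\begin{theorem}\label{t:fast}
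Theorem~\ref{t:main} holds with expected preprocessing time $O(n\log n)$ and
with $B=B(d,\Delta,s)$.
\end{theorem}

The idea behind Theorem~\ref{t:partition} is as follows. We first build a
partition into small classes that still has $O(r)$ classes after refinement by
\emph{any} $r^{1/d}$ polynomials of degree $\Delta$. Refining by a polynomial
creates at least one new class for each class that it crosses. So if we keep
refining by polynomials that cross many more than $r^{1-1/d}$ classes, we run
out of such polynomials within $r^{1/d}$ steps.

As far as we know, this way of obtaining the crossing bound is new, but the
other ingredients have predecessors. Splitting many sets at once by polynomials
of geometrically growing degrees is due to Guth and Katz \cite{GK}. Passing the
polynomial through one random point of each set, and working in phases, are
taken from \cite{AMS}. We analyze this step afresh, as random pivoting in a
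tournament (compare \cite{ACN}). Our test set is a variant of those of
Matou\v{s}ek \cite{Mat92} and Chan \cite{Chan}, and its proof is Rockafellar's
conformal decomposition \cite{Roc}. The tree is that of \cite{Mat92,AMS}.
Deriving low crossing numbers from a count of sign classes goes back to Chazelle
and Welzl \cite{CW}, and such a count also bounds the halting time of a recent
partitioning procedure of Csik\'os and Mustafa \cite{CM}.

Perturbing the points in order to shrink the exceptional set appears in
\cite{KMS,AMS,Rub}. In \cite{AMS} it is used only for constant $r$, and points
on the boundary of the query may be miscounted. We use a linear perturbation in
the style of \cite{EC,Sei}, and only to define the initial partition. The
standard replacement of a polynomial $h$ by $h\pm\delta$ (see \cite{PR})
carries the count of classes back to the original points. Queries never see the
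perturbation.

\heading{Roadmap of the paper.}
Section~\ref{s:signs} defines the signs by which we split.
Section~\ref{s:initial} builds the initial partition, and Section~\ref{s:cross}
refines it and proves Theorem~\ref{t:partition}. Section~\ref{s:tree} completes
the proof of Theorem~\ref{t:main}. Theorem~\ref{t:fast} is proved in
Section~\ref{s:fast}, and Section~\ref{s:open} lists two questions.

\section{Polynomials and Their Signs}\label{s:signs}

Theorem~\ref{t:partition} needs one result of real algebraic geometry.

\begin{theorem}[{Warren \cite[Theorem~2]{War}}]\label{t:warren}
If $F$ is a real $d$-variate polynomial of degree at most $E$, where $E\ge1$,
then $\{x\in\R^d\mid F(x)\ne0\}$ has at most $6(2E)^d$ connected components.
\end{theorem}

Until the end of Section~\ref{s:cross}, we fix $P=\{p_1,\dots,p_n\}$ and $r$ as
in Theorem~\ref{t:partition}. List all $d$-variate monomials as
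$\mu_0,\mu_1,\dots$ in order of nondecreasing degree, and put
$\Phi_k(x):=(\mu_0(x),\dots,\mu_k(x))$. More than $k$ monomials have all
exponents at most $k^{1/d}$, so
\begin{equation}\label{e:deg}
\deg\mu_k\le d\,k^{1/d}.
\end{equation}
With $\beta:=1+\deg\mu_r$, we move the points along the lines
\[
p_i(t):=p_i+t\,u_i,\qquad
u_i:=\bigl(i,\,i^{\beta},\dots,i^{\beta^{d-1}}\bigr).
\]

\begin{lemma}\label{l:chi}
For $k\le r$ and distinct $a_0,\dots,a_k\in P$, the determinant
\[
W(t):=\det\bigl(\Phi_k(a_0(t)),\dots,\Phi_k(a_k(t))\bigr)
\]
has the same nonzero sign $\chi(a_0,\dots,a_k)$ for all sufficiently small
$t>0$. This sign can be computed in time $r^{O(1)}$.
\end{lemma}

\begin{proof}
$W$ is a polynomial in $t$ of degree at most $E:=\sum_{j\le k}\deg\mu_j=O(r^2)$.
Its coefficient of $t^E$ is $\det(\mu_j(u_i))$, where $0\le j\le k$ and $i$ runs
through the indices of the $k+1$ points. We have $\mu_j(u_i)=i^{e_j}$, where the
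base-$\beta$ digits of $e_j$ are the exponents of $\mu_j$; thus the $e_j$ are
distinct. If this coefficient were zero, some nonzero polynomial
$\sum_{j\le k}\lambda_jz^{e_j}$ with at most $k+1$ terms would have $k+1$
positive roots, contrary to Descartes' rule of signs. So $W\not\equiv0$, and
$\chi$ is the sign of its lowest nonzero coefficient. To find it, evaluate $W$
at $E+1$ values by Gaussian elimination, and interpolate.
\end{proof}

Note that exchanging two arguments of $\chi$ reverses its sign.

\section{Constructing an Initial Partition}\label{s:initial}

\heading{Splitting many sets at once.}
Let $A_1,\dots,A_k$ be disjoint nonempty subsets of $P$, with $1\le k\le r$. A
choice of \emph{pivots} $a_i\in A_i$ splits each $A_i$ into $\{a_i\}$ and the
two sets
\[
A_i^{\pm}:=\{p\in A_i\setminus\{a_i\}\mid \chi(a_1,\dots,a_k,p)=\pm1\}.
\]

\begin{lemma}\label{l:split}
In expected time $nr^{O(1)}$ one can find pivots for which
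\[
\sum_i\bigl(|A_i^+|^2+|A_i^-|^2\bigr)\le\frac34\sum_i|A_i|^2 .
\]
\end{lemma}

\begin{proof}
Choose the pivots uniformly and independently. Fix $i$, condition on all pivots
other than $a_i$, and put $m:=|A_i|$. For distinct $a,p\in A_i$, draw an arc
$a\to p$ if the choice $a_i=a$ puts $p$ into $A_i^+$. Since $\chi$ is
alternating, this defines a tournament on $A_i$, in which $a_i$ has outdegree
$|A_i^+|$ and indegree $|A_i^-|$.

Any three vertices of a tournament carry a directed path of length two. Counting
these paths by their middle vertex gives
$\Ex\bigl[|A_i^+|\,|A_i^-|\bigr]\ge\frac1m\binom m3$. Hence
\[
\Ex\bigl[|A_i^+|^2+|A_i^-|^2\bigr]\le(m-1)^2-\frac2m\binom m3
=\frac{(m-1)(2m-1)}3\le\frac23m^2 .
\]
Now sum over $i$. By Markov's inequality, a trial fails with probability at most
$8/9$. A trial is checked with at most $n$ evaluations of $\chi$, and we repeat
until one succeeds.
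\end{proof}

\heading{The partition.}
Let $V$ be the vector space of $d$-variate polynomials of degree at most
$\Delta$, and let $D:=\lceil r^{1/d}\rceil$. To \emph{refine} a partition of $P$
by $h\in V$ is to divide each class according to the value of $\sgn h(p)$. Here
$h$ is evaluated at the original, unperturbed points.

\begin{lemma}\label{l:initial}
In expected time $nr^{O(1)}$ one can compute a partition $\Pi_0$ of $P$, with
classes of size at most $n/r$, such that refining $\Pi_0$ by any $\ell\le D$
polynomials of $V$ gives at most $Kr$ classes. The integer $K$ depends only on
$d$ and $\Delta$.
\end{lemma}

\begin{proof}
Start with the single class $P$, and run phases
$j=\lfloor\log_2r\rfloor,\dots,1,0$. In phase $j$, a class is \emph{large} if it
has more than $\tau:=2^jn/r$ points. There are fewer than $r$ large classes, and
singletons are not large. As long as large classes exist, we perform a
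\emph{step}, which splits all of them by Lemma~\ref{l:split}. The last phase
ends with a partition $\Pi_0$ whose classes have at most $n/r$ points.

When phase $j$ begins, all classes have at most $2\tau$ points. The sum of the
squared sizes of the large classes is then at most $2\tau n$, and each step
multiplies this sum by at most $3/4$. So the number $k$ of classes split in step
$i=0,1,\dots$ of phase $j$ satisfies
\[
1\le k\le(3/4)^i\cdot 2n/\tau=2r\,(3/4)^i\,2^{-j}.
\]
Thus there are $O(\log^2r)$ steps, which gives the running time. Summing
geometric series over all steps of all phases, we also get
\begin{equation}\label{e:sums}
\sum k=O(r)\qquad\text{and}\qquad\sum k^{1/d}=O(r^{1/d}).
\end{equation}

It remains to count the classes after refinement by $h_1,\dots,h_\ell\in V$.
Nothing in this count is computed by the algorithm. Take $\delta>0$ smaller than
all nonzero values $|h_i(p)|$, $p\in P$. Then take a real $t>0$ so small that
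the following two conditions hold:
\begin{enumerate}
\item[(a)] each of the finitely many determinants of Lemma~\ref{l:chi} has its
sign $\chi$ at $t$;
\item[(b)] $h_i(p(t))$ lies in $(-\infty,-\delta)$, $(-\delta,\delta)$, or
$(\delta,\infty)$ according as $h_i(p)$ is negative, zero, or positive, for all
$i$ and all $p\in P$.
\end{enumerate}
For a step with pivots $a_1,\dots,a_k$, consider the polynomial
\[
f(x):=\det\bigl(\Phi_k(a_1(t)),\dots,\Phi_k(a_k(t)),\Phi_k(x)\bigr).
\]
Let $F$ be the product of these polynomials over all steps, multiplied by
$\prod_i(h_i-\delta)(h_i+\delta)$. By \eqref{e:deg} and \eqref{e:sums},
$\deg F\le d\sum k^{1/d}+2\Delta D=O(r^{1/d})$.

Suppose that $p,q\in P$ are not pivots of any step. By (a) and (b), $F$ is
nonzero at $p(t)$ and at $q(t)$. If these two points lie in the same component
of $\{F\ne0\}$, then each factor of $F$ has the same sign at both. In that case
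no step separates $p$ from $q$, by (a), and no $h_i$ separates them, by (b). So
by Theorem~\ref{t:warren}, the non-pivots occupy $O(r)$ classes. The pivots
number $O(r)$ by \eqref{e:sums}.
\end{proof}

\section{Crossing a Partition with a Polynomial}\label{s:cross}

\heading{A test set.}
We reduce all of $V$ to a few polynomials, determined by one point from each
class. Put $L:=\dim V=\binom{\Delta+d}{d}$. We recall the theorems of Minkowski
and Carath\'eodory \cite[Sections~7.7 and~8.8]{Sch}. \emph{Suppose that a cone
in $\R^L$ is defined by finitely many homogeneous linear equations and weak
inequalities, and contains no line. Then each of its elements is a positive
combination of linearly independent vectors of the cone, each of which satisfies
$L-1$ linearly independent constraints with equality.} (The zero vector is the
empty combination.)

\begin{lemma}\label{l:test}
For every finite $S\subset\R^d$ one can compute a finite set $H(S)\subset V$
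with the following property. Given $g\in V$, one can find at most $L$ members of
$H(S)$ such that every finite set that meets $S$ and is crossed by $g$ is
crossed by one of them. Both computations are deterministic and take time
polynomial in $|S|$.
\end{lemma}

\begin{proof}
Add the grid $\{0,\dots,\Delta\}^d$ to $S$, so that no nonzero member of $V$
vanishes on all of $S$. For each $(L-1)$-point subset of $S$, consider the
members of $V$ that vanish on it. If they form a one-dimensional space, put a
generator $h$ of this space, and also $-h$, into $H(S)$.

A given $g\in V$ belongs to the cone
\[
\bigl\{h\in V\mid \sgn h(q)\in\{0,\sgn g(q)\}\text{ for all }q\in S\bigr\}.
\]
This cone contains no line, because if it contains both $h$ and $-h$, then $h$
vanishes on $S$. Therefore $g=\sum_i\lambda_ih_i$, where $\lambda_i>0$ and the
$h_i$ are linearly independent members of $H(S)$ lying in the cone. We find them
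by trying all subsets of $H(S)$ of size at most $L$ and solving a linear system
for each.

Suppose that $Q$ contains a point $q\in S$ and that no $h_i$ crosses $Q$. No two
of the numbers $h_i(q)$ have opposite signs. So either all $h_i$ vanish on $Q$,
or those that do not are all positive on $Q$, or they are all negative on $Q$.
In each case $g$ has constant sign on $Q$.
\end{proof}

\begin{proof}[Greedy refinement: Proof of Theorem~\ref{t:partition}]
Start with the partition $\Pi_0$ of Lemma~\ref{l:initial}, and repeat the
following round.
\begin{quote}
Form $S$ by taking one point from each current class. For every $h\in H(S)$,
list the classes crossed by $h$. If some $h$ crosses more than $Kr/D$ classes,
refine the partition by one such $h$. Otherwise, stop.
\end{quote}
Each refinement adds more than $Kr/D$ classes. After $D$ refinements there would
be more than $Kr$ classes, which Lemma~\ref{l:initial} forbids. So there are at
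most $D$ rounds, we always have $|S|\le Kr$, and each round takes time
$nr^{O(1)}$. The final partition satisfies (i).

The table consists of $S$, $H(S)$, and the lists from the last round. Given $g$,
we find the at most $L$ polynomials of Lemma~\ref{l:test} and return the union
of their lists. Every class meets $S$, so this union includes all classes
crossed by $g$. Its size is at most $LKr/D\le LKr^{1-1/d}$, which proves (ii).
\end{proof}

\section{The Partition Tree: Proof of Theorem~\ref{t:main}}\label{s:tree}

For $d=1$, store $P$ in sorted order in a balanced binary tree with subtree
weights. A query descends from a node only if the closed interval spanned by its
points contains a root of a nonzero polynomial defining the range. Sturm's
theorem decides this in constant time, and it happens for at most $s\Delta$
nodes per level, so a query takes $O(\log n)$ time. From now on $d\ge2$.

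\subsection{The data structure}

Fix an integer $b\ge c\cdot\max(2,1/\eps)$, with $c$ from
Theorem~\ref{t:partition}. Each node of the tree represents a subset of $P$, and
it stores the total weight of this subset and one of its points. The root
represents $P$, and the leaves represent single points. At a node with $m\ge2$
points we apply Theorem~\ref{t:partition} with $r:=\lceil m^{1/b}\rceil$, store
the table, and create a child for each class. By the choice of $b$,
\begin{equation}\label{e:r}
r^c=O\bigl(m^{\min(1/2,\,\eps)}\bigr).
\end{equation}

\heading{Answering a query.}
Let $\gamma$ be defined by $g_1,\dots,g_s$. We start at the root. At an inner
node we obtain the lists for $g_1,\dots,g_s$ from the table, and we recurse once
into each child that appears in some list. On any other child, every $g_i$ has
constant sign, so its points lie all inside or all outside $\gamma$. We test its
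stored point, and add its weight if that point is in $\gamma$. At a leaf we test
the single point. In this way each point of $P\cap\gamma$ is counted exactly
once, whether or not it lies on the boundary of $\gamma$, and no other point is
counted.

\subsection{Performance analysis}

A child of an $m$-point node has at most $m/r\le\min(m/2,\,m^{1-1/b})$ points.
So with each level, $m$ is at least halved and $\log_2m$ is multiplied by at
most $1-1/b$. Inner nodes have $\log_2m\ge1$, and hence the depth is at most
$1+b\ln\log_2n$.

\heading{Query time.}
By \eqref{e:r}, a query spends time $O(m^{1/2})=O(m^{1-1/d})$ at an $m$-point
node. It then visits at most $Cr^{1-1/d}$ children, for a constant $C\ge2$, and
each of them has at most $m/r$ points. Thus the sum of $m^{1-1/d}$ over the
visited nodes of one level grows by a factor of at most $C$ from each level to
the next. The total time is
\[
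O\bigl(n^{1-1/d}\,C^{\,b\ln\log_2n}\bigr)=O\bigl(n^{1-1/d}\log^Bn\bigr),
\qquad B:=b\ln C .
\]

\heading{Storage and preprocessing.}
By \eqref{e:r}, an $m$-point node takes space $O(m^{1/2})$ and expected
construction time $O(m^{1+\eps})$. Charge each of its points $O(m^{-1/2})$ space
and $O(m^\eps)$ time. Since $m$ is at least halved at each level, the charges to
one point add up to $O(1)$ space and $O(n^\eps)$ time. This proves
Theorem~\ref{t:main}. \qed

\section{Faster Preprocessing: Proof of Theorem~\ref{t:fast}}\label{s:fast}

The lists in the table depend only on the signs of the polynomials of $H(S)$,
and these have constant degree. We can therefore partition a sample and place
the remaining points by point location. We use the following standard fact
\cite{DL,Mei}: \emph{in fixed dimension, an arrangement of $\nu\ge2$ hyperplanes
has $\nu^{O(1)}$ faces, and after $\nu^{O(1)}$ expected preprocessing time, the
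face containing a given point can be found in time $O(\log\nu)$.}

\begin{lemma}\label{l:fast}
With a larger constant $c$, Theorem~\ref{t:partition} holds with expected
construction time $O(n\log r+r^c)$.
\end{lemma}

\begin{proof}
Put $k:=6Kr$. For $S\subseteq P$ with $|S|\le k$, the \emph{atoms} of $S$ are
the classes obtained by refining $\{P\}$ by all of $H(S)$. Under the map
$\Phi_{L-1}$ the members of $V$ become linear functions. So the number of atoms
is bounded by some $M=r^{O(1)}$, and they can be computed in expected time
$O(n\log r)+r^{O(1)}$. An atom is \emph{heavy} if it has at least $n/(rM)$
points.

Let $N:=r^a$ for a sufficiently large integer constant $a$. If $n\le N$, then
Theorem~\ref{t:partition} is already fast enough. Otherwise, form $R\subseteq P$
by taking each point independently with probability $\rho:=N/n$. We claim that
with probability at least $1/2$,
\begin{enumerate}
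\item[(a)] $6r\le|R|\le2N$, and
\item[(b)] $|A\cap R|\ge\rho|A|/2$ for every $S\subseteq R$ with $|S|\le k$ and
every heavy atom $A$ of $S$.
\end{enumerate}
By Chebyshev's inequality, (a) fails with probability at most $4/N\le1/4$. A
fixed $S$ is contained in $R$ with probability $\rho^{|S|}$, and conditioning on
this event can only increase $|A\cap R|$. So by Chernoff's inequality, (b) fails
with probability at most
\[
\sum_{j\le k}\binom nj\rho^j\cdot Me^{-N/(8rM)}\le(N+1)^kMe^{-N/(8rM)} .
\]
For $a$ large enough this is at most $1/4$ for all $r\ge2$, which proves the
claim.

We check (a), apply the algorithm of Theorem~\ref{t:partition} to $R$ with
parameter $6r$, and check (b) for the one set $S$ stored in the resulting table.
If a check fails, we start again. We then distribute the points of each heavy
atom $A$ as evenly as possible among the points of $A\cap R$, each sample point
receiving itself. Every point joins the class of the sample point that received
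it. A sample point receives at most $\lceil2/\rho\rceil\le3n/N$ points, so an
enlarged class has at most $\frac{2N}{6r}\cdot\frac{3n}N=n/r$ points. Each
$h\in H(S)$ crosses the same classes as before, and every class still meets $S$.
By Lemma~\ref{l:test}, the table remains valid.

The points not yet placed lie in atoms that are not heavy, so there are at most
$n/r$ of them. If there are any, they form one more class, which we add to every
returned list.
\end{proof}

Now build the tree of Section~\ref{s:tree} using Lemma~\ref{l:fast}, with
$b:=\lceil2c\rceil$. The bounds on storage and query time follow as before. An
$m$-point node costs $O(\log m)$ expected time per point, and $\log m$ decreases
geometrically along each path. The total is $O(n\log n)$, which proves
Theorem~\ref{t:fast}. \qed

\section{Open Problems}\label{s:open}

\noindent(i) The factor $\log^Bn$ comes from losing a constant at each of
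$O(\log\log n)$ levels. Can the refinement be coordinated among the nodes of a
level, so as to reach the query time $O(n^{1-1/d})$ known for simplices?

\medskip\noindent(ii) The proof of Theorem~\ref{t:main} uses randomness only in
Lemma~\ref{l:split}. Can suitable pivots be found deterministically in time
$nr^{O(1)}$?

\end{document}
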